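# Gaussian random fields in near-linear time: exact sampling, likelihood and kriging at arbitrary points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Gaussian random field can be sampled exactly at $N$ arbitrary points in expected time $N\cdot\mathrm{polylog}$. Its likelihood, kriging predictor and conditional covariance can be computed deterministically within the same bound. The cost is polylogarithmic in the accuracy, the condition number and the spread of the points. This holds in $\mathbb R^d$ for every scale mixture of Gaussian kernels, including Matérn kernels of every smoothness. It also holds for elliptic fields $\gamma(-\Delta)\mathcal W$ on every closed analytic Riemannian manifold, where the covariance is computed from the metric. On smooth manifolds the cost is $O(N^{1+\delta})$ for every $\delta>0$, when the parameters are polynomially bounded. Arbitrary independent Gaussian observation noise is allowed. The main tool is a Combes–Thomas estimate modulo a matrix of small rank.

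## 1. Introduction

Lang and Pereira [1] propose a scalable way to sample fields $\gamma(-\Delta)\mathcal W$ on a compact manifold, where $\mathcal W$ is white noise, as a basis for modelling and inference. Their Galerkin–Chebyshev scheme has a bias that decays algebraically with the work. We ask whether the true field can be sampled, and used for inference, at essentially the cost of reading the data.

Let $X$ be a set of $N\ge2$ distinct points, let $K$ be a covariance function, and let $D\succeq0$ be a diagonal matrix of noise variances. The observations have covariance
$$A=(K(x,y))_{x,y\in X}+D.$$

**Definition.** For $0<\varepsilon<1/2$, we say that $A$ is *solved to accuracy $\varepsilon$ at cost $T$* if the following hold.

- **(a) Linear algebra and likelihood.** A deterministic algorithm computes $A^{-1}$, $A^{1/2}$, $A^{-1/2}$, $\log A$ and $\log\det A$ with error at most $\varepsilon$ in $T$ operations. Matrix errors are in the spectral norm. The matrices are stored so that a product with a vector, or the diagonal, is obtained in at most $T$ operations.
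- **(b) Kriging.** For any given partition $X=X_1\sqcup X_2$, the same holds for $A_{21}A_{11}^{-1}$ and $A_{22}-A_{21}A_{11}^{-1}A_{12}$.
- **(c) Sampling.** A vector with law exactly $\mathcal N(0,A)$ is generated in $T$ expected operations. At the same cost, the conditional law on $X_2$ given data $y$ on $X_1$ is sampled with total variation error at most $\varepsilon(1+|y|)$.

We use the real-number model. Arithmetic, comparisons, elementary functions, and uniform and normal random numbers have unit cost. A singular value decomposition (SVD) of size $m$ costs $O(m^3)$.

### 1.1 Results

The *spread* $\operatorname{sp}(X)$ is the ratio of the largest to the smallest distance between distinct points of $X$. A *Gaussian mixture* is a kernel
$$K(x,y)=\int_{[0,\infty)}e^{-t|x-y|^2}\,d\mu(t),\tag{1}$$
with $\mu$ a finite positive measure. By Schoenberg's theorem [2], these are exactly the continuous isotropic covariances that are valid in every dimension. They include all Matérn, squared exponential, powered exponential and rational quadratic kernels.

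**Theorem 1 (Euclidean space).** Let $K$ be a Gaussian mixture on $\mathbb R^d$ that can be evaluated at unit cost. Let $X$ and $D$ be arbitrary, and let $\vartheta\ge2$ be given with $\vartheta^{-1}I\preceq A\preceq\vartheta I$. Then $A$ is solved to accuracy $\varepsilon$ at cost $C_d\,N\Lambda^{8d+12}$, where
$$\Lambda=\log\big(N\vartheta\operatorname{sp}(X)/\varepsilon\big).\tag{2}$$
The constant depends only on $d$.

In particular, the bound is uniform in the smoothness and the correlation length.

Next let $M\subset\mathbb R^n$ be a closed connected $d$-dimensional manifold with a smooth Riemannian metric, not necessarily the induced one. The field $\gamma(-\Delta)\mathcal W$ has covariance
$$K(x,y)=\sum_i f(\lambda_i)e_i(x)e_i(y),\qquad f=\gamma^2,$$
where $(\lambda_i,e_i)$ are the orthonormal eigenpairs of $-\Delta$. We assume that, for some real $s>d/2$ and all $\lambda\ge0$, $m\ge0$,
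$$f(\lambda)\asymp(1+\lambda)^{-s},\qquad |f^{(m)}(\lambda)|\le C_m(1+\lambda)^{-m}.\tag{3}$$

The manifold is given by finitely many patches, which are smooth embeddings $[0,1]^d\to M$ covering $M$. Two patches meet, if at all, in a common face, on which their parametrizations agree up to a symmetry of the cube. Every $M$ has such a description (Section 6). Points are given in patch coordinates. The patches, the metric coefficients and $f$ can be evaluated at unit cost. Neither $K$ nor the eigenpairs are given.

The *analytic case* is the case where $M$, the metric and the patches are real analytic and $C_m\le C^{m+1}m!$. The Whittle–Matérn densities $f(\lambda)=(\kappa^2+\lambda)^{-s}$ satisfy this bound.

**Theorem 2 (manifolds).** Fix $M$ and $f$ as above. Let $X\subset M$ have pairwise distances at least $q\in(0,1]$, let $D$ be arbitrary, and put $U=N(2+\|D\|)/(q\varepsilon)$. Then $A$ is solved to accuracy $\varepsilon$

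- at cost $CN(\log U)^C$ in the analytic case;
- at cost $C_\delta NU^\delta$, for every $\delta>0$, in the smooth case.

The constants do not depend on $X$, $D$ or $\varepsilon$.

Both theorems rest on a structural result. Call a symmetric positive definite matrix $A$, indexed by $X\subset\mathbb R^n$, *$\tau$-comparable* if
$$G+D\preceq A\preceq\tau(G+D)$$
for the matrix $G$ of some Gaussian mixture and some diagonal $D\succeq0$. This property is preserved by positive scaling, by adding a nonnegative diagonal matrix, by taking principal submatrices, and by translating or dilating $X$.

Write $A[P,P']$ for the submatrix with rows in $X\cap P$ and columns in $X\cap P'$. Dyadic cubes are half-open, and $tQ$ is the concentric dilate of $Q$. The *far-field rank* of $A$ is the maximum of $\operatorname{rank}A[Q,(3Q)^c]$ over dyadic cubes $Q$. Put
$$\ell=1+\log\big(N\|A\|\|A^{-1}\|\big).$$

**Theorem 3 (structure of the inverse).** Let $A$ be $\tau$-comparable with far-field rank at most $k$. For every dyadic cube $Q$ and every $L\ge1$, the matrix $A^{-1}[Q,(3Q)^c]$ is within $2e^{-L}\|A^{-1}\|$ of a matrix of rank at most
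$$C_n(\tau L)^n(k+\ell^{3n}).$$

### 1.2 Previous results

*Algorithms with polylogarithmic dependence on the accuracy.* The strongest results we know are due to Schäfer, Sullivan and Owhadi [3] and Schäfer, Katzfuss and Owhadi [4]. They compute sparse Cholesky factors at cost $O(N\log^2N\log^{2d}(N/\varepsilon))$ and $O(N\log^{2d}(N/\varepsilon))$, respectively. Their guarantees concern Green's functions of elliptic differential operators, observed without noise at homogeneously distributed points. For Matérn-type models of smoothness $\nu$, this requires $\nu+d/2$ to be an integer. They allow rough coefficients, which we do not, and their logarithmic exponents are smaller than ours.

*Hierarchical methods.* Feischl, Kuo and Sloan [5] sample at quasi-uniform points. Their iteration bounds grow polynomially with the condition number unless the eigenvalues decay geometrically. They also note the lack of a complete error analysis for hierarchical Cholesky factorization. The cost bounds for the samplet algebra [6] assume quasi-uniform points. Near-linear bounds for fast direct solvers in dimension at least two [7, 8] rely on assumptions about the ranks that arise during elimination.

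*Existence of compressed inverses.* Angleitner, Faustmann and Melenk [9] prove that inverse interpolation matrices have hierarchical approximations, also for non-uniform points. Their kernels are fundamental solutions of constant-coefficient differential operators, and there is no noise term. Their result, like those for Galerkin matrices in [10, 11], is an existence theorem based on a Caccioppoli inequality.

*Manifolds and exact sampling.* The finite element analysis of [1] was developed further in [12, 13]. The multilevel methods of [14, 15] have near-linear cost in the number of unknowns, and [15] also treats kriging. All of these have algebraically decaying errors. Fast exact samplers such as circulant embedding [16] need regular grids or other special structure.

To our knowledge, Theorem 1 is new already for the exponential kernel in the plane. Theorem 2 appears to give the first near-linear exact sampler on general closed manifolds. These are complexity results: we have not optimized the logarithmic exponents, and we do not analyse rounding errors.

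### 1.3 Method and notation

The Combes–Thomas argument [17] proves decay of $A^{-1}$ by showing that $e^\phi Ae^{-\phi}$ is a small perturbation of $A$. For our matrices and the steep weights we need, this fails. We show that it holds after removing a matrix of small rank. The same argument controls functions of $A$, hence every iterate of Newton's method for $A^{-1}$. This yields a globally convergent algorithm.

We also use known ideas: hierarchical matrix arithmetic [18], truncated Newton iterations [19], resolvent quadrature [20], the squeeze and series methods of random variate generation [21], and finite-range decomposition by polynomials [22].

A function on $\mathbb R^n$ is identified with the diagonal matrix of its values on $X$. We write $\|a\|_A^2=a^TAa$, and $|a|_1$ for the $\ell^1$ norm. The Frobenius (Hilbert–Schmidt) norm is $\|\cdot\|_F$. For self-adjoint $S,T$ with orthonormal eigenbases,
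$$\|g(S)-g(T)\|_F\le\operatorname{Lip}(g)\,\|S-T\|_F.\tag{4}$$
To see this, compare the entries of both differences between eigenvectors of $S$ and eigenvectors of $T$. In Sections 2 and 3, constants depend only on $n$.

## 2. Localization

For $h>0$ and a closed cube $P$, put
$$\|u\|_{h,P}=\sum_\alpha\frac{h^{|\alpha|}}{\alpha!^2}\sup_P|\partial^\alpha u|.$$
By Leibniz's rule this norm is submultiplicative. An *$h$-bump at $i\in\mathbb Z^n$* is a smooth real function supported in $P=h(i+[-1,1]^n)$ with $\|u\|_{h,P}\le1$.

**Lemma 4.** Let $A$ be $\tau$-comparable and let $\mathcal I\subset\mathbb Z^n$ be finite. Let $u_i$ be an $h$-bump at $i$ for each $i\in\mathcal I$. There is a subspace $V\subset\mathbb R^X$ of codimension at most $C\ell^{3n}|\mathcal I|$ such that
$$\sum_{i\in\mathcal I}\|u_ia\|_A^2\le C\tau\|a\|_A^2\qquad(a\in V).$$

*Proof.* By dilation we may take $h=1$. Let $p=\lceil4e^2\sqrt n\,\ell^3\rceil$. Define $V$ by the conditions
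$$\sum_xa_xu_i(x)x^\alpha=0\qquad(i\in\mathcal I,\ |\alpha|<p).$$

Write $\hat a(\xi)=\sum_xa_xe^{-\mathrm i\xi\cdot x}$, and let $w_t$ be the law $\mathcal N(0,2tI)$. Then
$$\|a\|_t^2:=\sum_{x,y}a_xa_ye^{-t|x-y|^2}=\int|\hat a|^2\,dw_t,\qquad w_t\{|\xi|>4\sqrt{t\ell}\}\le Ce^{-\ell}.$$
We claim that for all $t\ge0$ and $a\in V$,
$$\sum_i\|u_ia\|_t^2\le C\|a\|_t^2+Ce^{-\ell}|a|_1^2.\tag{5}$$

*Case $t\le\ell^5$.* Let $|\xi|\le4\sqrt{t\ell}\le4\ell^3$. Taylor expansion of the exponential about $x=i$ and the moment conditions give
$$|\widehat{u_ia}(\xi)|\le\frac{(\sqrt n|\xi|)^p}{p!}|u_ia|_1\le e^{-\ell}|u_ia|_1.$$
For other $\xi$ use $|\widehat{u_ia}|\le|u_ia|_1$. Since $\sum_i|u_ia|_1\le C|a|_1$, this proves (5).

*Case $t>\ell^5$.* For $c\in\mathbb C^{\mathcal I}$, let $g=\sum c_iu_i$. The supports have bounded overlap, so $\|\partial_l^mg\|_{L^2}^2\le C\,m!^4|c|^2$ for every coordinate $l$ and every $m$.

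For $v\ge0$ we have $e^{v/2}\le2\max_mv^m/m!$. Taking fourth powers with $v=\sqrt{z/2}$ gives
$$e^{\sqrt z}\le16\sum_m\frac{4^{-m}z^{2m}}{m!^4}\qquad(z\ge0).$$
With $\rho(\zeta)=\exp(-|\zeta|_\infty^{1/2})$, Plancherel's theorem therefore yields $\int|\hat g|^2/\rho\le C|c|^2$.

Now $\sum_ic_i\widehat{u_ia}=(2\pi)^{-n}\hat g*\hat a$. Apply Cauchy–Schwarz and take the supremum over $|c|=1$:
$$\sum_i|\widehat{u_ia}(\xi)|^2\le C\int|\hat a(\xi-\zeta)|^2\rho(\zeta)\,d\zeta.$$
Integrate against $w_t$. The region where $|\xi|>4\sqrt{t\ell}$ or $|\zeta|_\infty>4\ell^2$ contributes at most $Ce^{-\ell}|a|_1^2$. Elsewhere the Gaussian density satisfies
$$\frac{w_t(\xi)}{w_t(\xi-\zeta)}\le\exp\frac{2|\xi||\zeta|+|\zeta|^2}{4t}\le C,$$
because $t>\ell^5$. That region contributes at most $C\|a\|_t^2$. This proves (5).

Integrate (5) against $\mu$, and add the pointwise estimate $\sum_i\|u_ia\|_D^2\le C\|a\|_D^2$. The mass of $\mu$ is $G_{xx}\le\|A\|$, and $|a|_1^2\le N\|A^{-1}\|\|a\|_A^2$. By the choice of $\ell$, we obtain $\sum_i\|u_ia\|_{G+D}^2\le C\|a\|_A^2$. Finally use $A\preceq\tau(G+D)$. ∎

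## 3. A Combes–Thomas estimate modulo small rank

**Proposition 5.** Let $A$ be $\tau$-comparable with far-field rank at most $k$. Let $Q$ be a dyadic cube and let $L\ge1$. There is a function $\phi$, equal to $L$ on $Q$ and to $0$ outside $3Q$, such that
$$e^\phi Ae^{-\phi}=A+S+F,\qquad\|A^{-1/2}SA^{-1/2}\|\le\tfrac12,\qquad\operatorname{rank}F\le C(\tau L)^n(k+\ell^{3n}).$$

*Proof.* Fix two cutoffs $\Phi,\chi$ of Gevrey order $3/2$, meaning that their derivatives are bounded by $C^{|\alpha|+1}\alpha!^{3/2}$. Take $\Phi=1$ on $[-\frac12,\frac12]^n$ with support in $[-1,1]^n$. Take $\chi$ supported in $(-1,1)^n$ with $\sum_{i\in\mathbb Z^n}\chi(\cdot-i)=1$.

Let $x_Q$ be the centre of $Q$, and let $m\ge L$ be a power of two to be chosen. Put
$$\phi=L\,\Phi\Big(\frac{\cdot-x_Q}{\operatorname{side}Q}\Big),\qquad h=\frac{\operatorname{side}Q}{m},\qquad\chi_i=\chi(\cdot/h-i),\qquad\theta=\frac Lm.$$
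Let $\mathcal I$ be the set of $i$ for which $\operatorname{supp}\chi_i$ meets $\operatorname{supp}\phi$. Then $|\mathcal I|\le Cm^n$.

Let $B=e^\phi Ae^{-\phi}-A=\sum_{i,j}\chi_iB\chi_j$. A term vanishes unless $i$ or $j$ lies in $\mathcal I$. Split $B=B_{\rm near}+B_{\rm far}$ according to whether $|i-j|_\infty\le2$.

*The far part.* Fix $i$. The support of $\chi_i$ is covered by $2^n$ dyadic cubes $P$ of side $h$. If $|i-j|_\infty\ge3$, then $\chi_j$ vanishes on every such $3P$. So if $w$ is any sum of these $\chi_j$, then $\chi_iAw$ has rank at most $2^nk$.

Diagonal matrices commute and $A$ is symmetric. Hence $\chi_iBw$ and $wB\chi_i$ have rank at most $2^{n+1}k$. Group the terms of $B_{\rm far}$ by $i$ when $i\in\mathcal I$, and by $j$ otherwise. This gives $\operatorname{rank}B_{\rm far}\le Cm^nk$.

*The near part.* Put $\phi_i=\phi-\phi(hi)$ and $P_i=h(i+[-3,3]^n)$. Then
$$\|\phi_i\|_{h,P_i}\le C\theta+L\sum_{|\alpha|\ge1}\frac{m^{-|\alpha|}}{\alpha!^2}\|\partial^\alpha\Phi\|_\infty\le C\theta.$$
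By submultiplicativity, $\|e^{\pm\phi_i}-1\|_{h,P_i}\le C\theta$. Moreover,
$$\chi_iB\chi_j=\big[\chi_i(e^{\phi_i}-1)\big]A\big[e^{-\phi_i}\chi_j\big]+\chi_iA\big[(e^{-\phi_i}-1)\chi_j\big].$$
Group the near pairs by the offset $j-i$. Then $B_{\rm near}$ is a sum of $2\cdot5^n$ matrices of the form $C\theta\sum_iu_iAv_i$. In each, $(u_i)$ and $(v_i)$ are families of at most $Cm^n$ $h$-bumps with distinct centres.

Apply Lemma 4 to all these families and intersect the subspaces. We get a subspace $V$ of codimension at most $Cm^n\ell^{3n}$. By Cauchy–Schwarz,
$$|a^TB_{\rm near}b|\le C_1\tau\theta\,\|a\|_A\|b\|_A\qquad(a,b\in V),$$
where we may assume $C_1\ge1$. Choose $m$ with $2C_1\tau L\le m<4C_1\tau L$.

Let $\Pi$ be the $A$-orthogonal projection onto $V$, and put $S=\Pi^TB_{\rm near}\Pi$. Then $\|A^{-1/2}SA^{-1/2}\|\le\frac12$, and $B_{\rm near}-S$ has rank at most $2\operatorname{codim}V$. Take $F=B-S$. ∎

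*Proof of Theorem 3.* The matrix $A+S$ is invertible, and $\|(A+S)^{-1}\|\le2\|A^{-1}\|$. By the resolvent identity,
$$e^\phi A^{-1}e^{-\phi}=(A+S)^{-1}+F',\qquad\operatorname{rank}F'\le\operatorname{rank}F.$$
On $Q\times(3Q)^c$, the left side equals $e^LA^{-1}$. ∎

The algorithm needs the same property for polynomials in $A$ of very high degree.

**Proposition 6.** In Proposition 5, suppose also that $\lambda I\preceq A\preceq\frac12I$. Let $g$ be a real polynomial of any degree with $|g|\le1$ on
$$\Gamma=\{z\in\mathbb C:\ \lambda/4\le|z|\le1,\ |\arg z|\le\pi/4\}.$$
Then $g(A)[Q,(3Q)^c]$ is within $C\log(1/\lambda)e^{-L}$ of a real matrix of rank at most
$$C\log(1/\lambda)\,L\,(\tau L)^n(k+\ell^{3n}).$$

*Proof.* For a complex unit vector $v$, we have $v^*(A+S)v=(1+\zeta)v^*Av$ with $|\zeta|\le\frac12$. So the numerical ranges of $A$ and $A+S$ lie in $\{\lambda/2\le|z|\le3/4,\ |\arg z|\le\pi/6\}$. Every $z\in\partial\Gamma$ is at distance at least $|z|/4$ from this set. Thus
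$$\|(z-T)^{-1}\|\le4/|z|\qquad(z\in\partial\Gamma,\ T\in\{A,A+S\}).$$

Divide $\partial\Gamma$ into $m_0\le C\log(1/\lambda)$ arcs $\Gamma_l$, each containing a point $z_l$ and of length at most $|z_l|/12$. Define
$$\mathcal R(w)=\sum_{l=1}^{m_0}\sum_{0\le j<L}\frac{c_{lj}}{(z_l-w)^{j+1}},\qquad c_{lj}=\frac1{2\pi\mathrm i}\int_{\Gamma_l}g(z)(z_l-z)^j\,dz.$$
At $w=A$ or $w=A+S$, the $(l,j)$ term has norm at most $3^{-j-1}$. Summing over all $j\ge0$ gives Cauchy's formula for $g$. Hence
$$\|\mathcal R(A+S)\|\le m_0,\qquad\|g(A)-\mathcal R(A)\|\le m_0e^{-L}.$$

The matrix $A+S+F$ is similar to $A$, so its resolvent $R'$ at $z_l$ exists. It differs from the resolvent $R$ of $A+S$ by a matrix $F'$ of rank at most $\operatorname{rank}F$. The identity
$$R'^{\,j}-R^j=\sum_{i<j}R^iF'R'^{\,j-1-i}$$
shows that, for all $j\le\lceil L\rceil$, the range of $R'^{\,j}-R^j$ lies in the single space $\sum_{i<\lceil L\rceil}R^i\operatorname{ran}F'$. Therefore
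$$e^\phi\mathcal R(A)e^{-\phi}=\mathcal R(A+S)+F'',\qquad\operatorname{rank}F''\le m_0\lceil L\rceil\operatorname{rank}F.$$
Restrict to $Q\times(3Q)^c$ and divide by $e^L$. Taking real parts at most doubles the rank. ∎

## 4. The deterministic algorithm

In Sections 4 and 5, constants may depend on $n$ and $\tau$, and $\Lambda$ is given by (2).

### 4.1 Hierarchical matrices

Translate and dilate so that $X\subset[0,1)^n$ and $\operatorname{diam}X\ge\frac12$. Dyadic cubes of side $2^{-j}$ have *level* $j$. Two cubes of the same level are *neighbours* if $Q'\subset3Q$. Choose $J=O(\Lambda)$ so that distinct points never lie in neighbouring cubes of level $J$.

A *block* is a pair $(Q,Q')$ of cubes of the same level that both meet $X$, are not neighbours, and have neighbouring parents. The blocks partition the off-diagonal entries. Each block satisfies $Q'\subset7Q$, and each cube occurs in $O(1)$ blocks. All blocks can be listed in $O(NJ\log N)$ operations.

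Let $\mathcal H(r)$ be the set of matrices whose blocks have rank at most $r$. Such a matrix is stored as its diagonal together with a factorization $UV^T$ of each block. A product with a vector costs $O(NJr)$.

The far-field rank of a matrix in $\mathcal H(r)$ is at most $CJr$. Indeed, if $Q$ has level at most $J$, the entries in $Q\times(3Q)^c$ are covered by blocks whose first cube contains $Q$. Smaller cubes contain at most one point.

The next lemma is standard [18]. We include a proof for arbitrary $X$.

**Lemma 7.** For $Y,Z\in\mathcal H(r)$, the product $YZ$ lies in $\mathcal H(CJr)$ and can be computed exactly in $O(NJ^2r^2)$ operations. For $r'\le r$, a Frobenius-nearest element of $\mathcal H(r')$ to $Y$ can be computed in $O(NJr^2)$ operations.

*Proof.* Let $Y_j$ be the part of $Y$ in blocks of level $j$, and let $Y_{J+1}$ be its diagonal. Then
$$YZ=\sum_{j\le J}\big(Y_jZ_{\ge j}+Y_{>j}Z_j\big)+Y_{J+1}Z_{J+1}.$$
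A block $UV^T$ of $Y_j$ on $Q\times Q'$ contributes $U(V^TZ_{\ge j})$. This has rank at most $r$, is supported in $Q\times7Q'$, and is computed in $O(Jr^2|X\cap7Q'|)$ operations. The terms $Y_{>j}Z_j$ are handled in the same way. The total cost is $O(NJ^2r^2)$.

We now have $O(1)$ factored terms for each cube $Q$, each supported in $13Q\times13Q$. Such a term meets a block $(P,P')$ only if $13Q$ meets $P$ and $13\operatorname{side}Q>\operatorname{side}P$. There are $O(1)$ such $Q$ on each level. Restricting and concatenating these $O(J)$ factorizations gives the block of $YZ$. The diagonal is read from the same terms.

For the second claim, truncate the SVD of each block, after a QR factorization of its two factors. This costs $O(r^2|X\cap(Q\cup Q')|)$ per block. ∎

### 4.2 Inverses, square roots and logarithms

**Theorem 8.** Let $A\in\mathcal H(k)$ be $\tau$-comparable with $\vartheta^{-1}I\preceq A\preceq\vartheta I$. For a suitable $C$, put
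$$r=\big\lceil C\Lambda^{n+2}(k\Lambda+\Lambda^{3n})\big\rceil.\tag{6}$$
Symmetric $\varepsilon$-approximations in $\mathcal H(C\Lambda^3r)$ of $A^{-1}$, $A^{\pm1/2}$ and $\log A$ can be computed in $O(N\Lambda^8r^2)$ operations. The approximation of $A^{-1}$ lies in $\mathcal H(2r)$.

*Proof.* Replacing $\varepsilon$ by $e^{-C\Lambda}$ changes only constants. We use this freely.

*The inverse.* Divide $A$ by $2\vartheta$, so that $\lambda I\preceq A\preceq\frac12I$ with $\lambda=1/(2\vartheta^2)$. The Newton–Schulz iteration
$$Y_0=I,\qquad Y_{t+1}=2Y_t-Y_tAY_t$$
gives $Y_t=g_t(A)$, where $g_t(z)=(1-(1-z)^{2^t})/z$. Hence $\|I-AY_t\|\le1$, and $\|Y_{t_*}-A^{-1}\|\le\varepsilon/2$ for some $t_*=O(\Lambda)$.

On $\Gamma$ we have $|1-z|^2\le1-\sqrt2|z|+|z|^2\le1$. So $|g_t|\le8/\lambda$ there, for every $t$. Put $\eta=6^{-t_*}\varepsilon/2=e^{-O(\Lambda)}$. Apply Proposition 6 to $\lambda g_t/8$ on every block, with $L=C\Lambda$ and far-field rank $CJk$. The Frobenius norm is at most $N$ times the largest entry, so
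$$\operatorname{dist}_F(Y_t,\mathcal H(r))\le\eta\qquad\text{for all }t.\tag{7}$$

The algorithm starts from $\hat Y_0=I$. It forms $W=2\hat Y_t-\hat Y_tA\hat Y_t\in\mathcal H(CJ^2r)$ exactly, and takes for $\hat Y_{t+1}$ a nearest element of $\mathcal H(r)$. With $E_t=\hat Y_t-Y_t$,
$$W-Y_{t+1}=E_t(I-AY_t)+(I-Y_tA)E_t-E_tAE_t.$$
As long as $\|E_t\|_F\le1$, this has Frobenius norm at most $3\|E_t\|_F$. By (7) and the optimality of the truncation,
$$\|E_{t+1}\|_F\le2\|W-Y_{t+1}\|_F+\eta\le6\|E_t\|_F+\eta.$$
By induction, $\|E_t\|_F\le(6^t-1)\eta/5\le\varepsilon/2$ for $t\le t_*$. The argument tolerates a further error $\eta$ in each truncation, so the SVDs need not be exact.

Symmetrize the result. By Lemma 7 each step costs $O(NJ^5r^2)$, so the inverse costs $O(N\Lambda^6r^2)$.

*The other functions.* Return to the unscaled $A$. For $x\in[\vartheta^{-1},\vartheta]$,
$$x^{-1/2}=\frac1\pi\int_{\mathbb R}\frac{e^{u/2}}{x+e^u}\,du,\qquad\log x=\int_{\mathbb R}\Big(\frac{e^u}{1+e^u}-\frac{e^u}{x+e^u}\Big)du.$$
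On the strip $|\operatorname{Im}u|\le\pi/2$ we have $|x+e^u|\ge\max(x,|e^u|)$. Both integrands are therefore holomorphic there and bounded by $\vartheta e^{-|\operatorname{Re}u|/2}$.

The trapezoidal rule with step $h\le1$ then has error $O(\vartheta e^{-\pi^2/h})$ [23, Theorem 5.1]. Take $h=c/\Lambda$ and truncate at $|u|\le C\Lambda$. This leaves $O(\Lambda^2)$ resolvents $(A+e^uI)^{-1}$, with weights at most $e^{O(\Lambda)}$.

Each $A+e^uI$ lies in $\mathcal H(k)$ and is $\tau$-comparable. After division by $2(\vartheta+e^u)$, its spectrum lies in $[\lambda,\frac12]$. Invert each one as above and add the results. Finally use $A^{1/2}=A\,A^{-1/2}$ and symmetrize. ∎

## 5. Exact sampling and the proof of Theorem 1

**Proposition 9.** Let $A$ be $\tau$-comparable with $\vartheta^{-1}I\preceq A\preceq\vartheta I$, and let $C_0$ be a sufficiently large constant. Suppose that:

1. a symmetric $\tilde A\in\mathcal H(k)$ is given with $\|A-\tilde A\|_F\le e^{-C_0\Lambda}$;
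2. for each $m\ge1$, any entry of $A$ can be computed to accuracy $2^{-m}e^{-C_0\Lambda}$ in $c_m$ operations.

Then $A$ is solved to accuracy $\varepsilon$ at cost $O(N\Lambda^8r^2+\sum_m2^{-m}c_m)$, with $r$ as in (6).

*Proof.* *(a) and (b).* We have $\frac12A\preceq\tilde A\preceq\frac32A$, so $\tilde A$ is $3\tau$-comparable. Apply Theorem 8 to $\tilde A$, and transfer the result to $A$ by (4). For the determinant, take the trace of an $\varepsilon/N$-approximation of $\log A$.

For (b), invert $\tilde A_{11}$ using the same dyadic cubes, pad with zeros, and apply Lemma 7 twice. Errors grow by at most a fixed power of $\vartheta$.

*(c).* Put $\eta_m=2^{-m}N^{-4}$. By (a), we can compute a symmetric invertible $B\approx A^{1/2}$ such that $\Sigma=B^{-1}AB^{-1}$ satisfies $\|\Sigma-I\|\le\eta_0$. It suffices to draw $\xi\sim\mathcal N(0,\Sigma)$ and return $B\xi$. Let $p$ be the density of $\mathcal N(0,\Sigma)$.

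Set $\Sigma_0=I$. For $m\ge1$, dense linear algebra gives a symmetric $\Sigma_m$ with $\|\Sigma_m-\Sigma\|\le\eta_m$ in
$$O\big(N^3+N^2\Lambda^3r+N^2c_m\big)\tag{8}$$
operations. We compute $\Sigma_m$ only if it is needed. Put $\Sigma_m^\pm=\Sigma_m\pm\eta_mI$ and
$$p_m^\pm(\xi)=\det(2\pi\Sigma_m^\mp)^{-1/2}\exp\big(-\tfrac12\xi^T(\Sigma_m^\pm)^{-1}\xi\big).$$
Since $\frac12I\preceq\Sigma_m^-\preceq\Sigma\preceq\Sigma_m^+$,
$$p_m^-\le p\le p_m^+,\qquad\int p_m^\pm=\Big(\frac{\det\Sigma_m^+}{\det\Sigma_m^-}\Big)^{\pm1/2}=1+O(N\eta_m).$$

Use rejection sampling under $p_0^+$. Draw $\xi\sim\mathcal N(0,(1+\eta_0)I)$ and $v$ uniform on $[0,p_0^+(\xi)]$, and accept if $v\le p(\xi)$. An accepted $\xi$ has density exactly $p$, and the expected number of trials is $O(1)$.

To decide whether $v\le p(\xi)$, go through stages $m=0,1,2,\dots$ until $v\notin[p_m^-(\xi),p_m^+(\xi)]$. Stage $0$ costs $O(N)$. Stage $m$ is inconclusive with probability at most
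$$\int(p_m^+-p_m^-)=O(2^{-m}N^{-3}).$$
So the procedure ends almost surely. By (8), the expected cost of a trial is $O(N+\Lambda^3r+\sum_m2^{-m}c_m)$. Wald's identity gives the same bound for the whole loop.

For conditional sampling, let $Y\sim\mathcal N(0,A)$, let $H=A_{21}A_{11}^{-1}$, and let $H'$ be its computed approximation. Return
$$Y_2+H'(y-Y_1)=\big[Hy+Y_2-HY_1\big]+(H'-H)(y-Y_1).$$
The bracket has the desired law, is independent of $Y_1$, and has covariance at least $\vartheta^{-1}I$. Shifting such a Gaussian by $z$ changes its law by at most $\vartheta^{1/2}|z|$ in total variation. The error is thus at most $\vartheta^{1/2}\|H'-H\|(|y|+\sqrt{N\vartheta})$. Take $\|H'-H\|\le e^{-C\Lambda}$. ∎

*Proof of Theorem 1.* Here $n=d$, $\tau=1$ and $c_m=O(1)$. Let $(Q,Q')$ be a block and let $y\in Q'$. If $z\in\mathbb C^d$ is at distance less than $\frac12\operatorname{side}Q$ from $Q$, then
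$$\operatorname{Re}\sum_l(z_l-y_l)^2=|\operatorname{Re}z-y|^2-|\operatorname{Im}z|^2>0.$$
By (1), $K(\cdot,y)$ extends holomorphically to this neighbourhood. It is bounded there by the mass of $\mu$, which is at most $\vartheta$.

Tensor Chebyshev interpolation of degree $p$ on $Q$ therefore has error at most $C_d\vartheta e^{-c_dp}$. It gives an explicit factorization of the block of rank $(p+1)^d$. Take $p=O(\Lambda)$, use the transpose for $(Q',Q)$, and keep the diagonal of $A$.

This produces $\tilde A$ with $k=O(\Lambda^d)$ in $O(N\Lambda^{d+2})$ operations. Then $r=O(\Lambda^{4d+2})$, and Proposition 9 gives the theorem. ∎

## 6. Manifolds

We first explain why the patches exist. Whitney's triangulation construction [24, Chapter IV] gives a polyhedron close to $M$ that the nearest-point projection maps homeomorphically onto $M$, and diffeomorphically on each simplex. Split each simplex into $d+1$ cubes according to its largest barycentric coordinate. Parametrize the cube at the vertex $v_0$ by
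$$t\mapsto\frac{v_0+\sum t_iv_i}{1+\sum t_i},\qquad t\in[0,1]^d.$$
These parametrizations agree on common faces. Composed with the projection they give the patches, which are analytic when $M$ is analytically embedded. Every closed analytic manifold has an analytic embedding [25].

From now on, constants may depend on $M$, its patches and $f$. Intrinsic and Euclidean distances on $M$ are comparable.

### 6.1 Comparability

**Lemma 10.** Under (3), $A$ is $\tau$-comparable with $\tau$ independent of $X$ and $D$. Moreover,
$$c\,q^{2s-d}I\preceq A\preceq(CN+\|D\|)I.$$

*Proof.* Put $\sigma=s+(n-d)/2>n/2$. Let $G$ be the matrix of the Matérn kernel on $\mathbb R^n$ with Fourier transform
$$(1+|\xi|^2)^{-\sigma}=c_\sigma\int_0^\infty u^{\sigma-1}e^{-u}e^{-u|\xi|^2}\,du.$$
This kernel is a Gaussian mixture.

By the trace theorem, restriction $H^\sigma(\mathbb R^n)\to H^s(M)$ is bounded and onto. By (3) and duality,
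$$\sum_{x,y}a_xa_yK(x,y)\asymp\Big\|\sum a_x\delta_x\Big\|_{H^{-s}(M)}^2\asymp\Big\|\sum a_x\delta_x\Big\|_{H^{-\sigma}(\mathbb R^n)}^2\asymp\|a\|_G^2.$$
After rescaling $G$, this gives comparability and the upper bound.

For the lower bound, interpolate $a$ by a sum $u$ of disjoint smooth bumps of radius $cq$. Then $\|u\|_{H^m}^2\le C_mq^{n-2m}|a|^2$ for integers $m\ge0$, and hence for $m=\sigma$ by interpolation. Now use $|a|^2=\sum a_xu(x)\le C\|a\|_G\|u\|_{H^\sigma}$ and $2\sigma-n=2s-d$. ∎

The last step also shows that, for a fixed Matérn kernel in Theorem 1, one can take $\vartheta$ polynomial in $N$, $\|D\|$ and the inverse separation.

### 6.2 Computing the covariance

We apply the Galerkin–Chebyshev method of [1] separately to each dyadic frequency band, with elements of high degree. On a single band, the Chebyshev polynomial has low degree, so the computation is local.

For $L\ge2$, call a quantity *moderate* if it is at most $CL^C$ in the analytic case. In the smooth case, it is moderate if, for each $\delta>0$, the parameters can be chosen to make it at most $C_\delta e^{\delta L}$. Products of boundedly many moderate quantities are moderate.

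**Proposition 11.** For every $L\ge2$ there is a symmetric kernel $K_L$ with $\sup|K-K_L|\le Ce^{-L}$ that can be evaluated in a moderate number of operations. Its matrix on any $X$ lies in $\mathcal H(k)$ with $k$ moderate, and can be assembled in $NJ$ times a moderate number of operations.

*Proof.* **Step 1: frequency bands.** Let $\omega$ be the usual cutoff built from $e^{-1/t}$, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. It satisfies $|\omega^{(m)}|\le C^{m+1}m!^2$. Put $f_0=f\omega$ and
$$f_j(\lambda)=f(\lambda)\big(\omega(4^{-j}\lambda)-\omega(4^{1-j}\lambda)\big)\qquad(j\ge1).$$
Then $f_j$ vanishes beyond $4^{j+1}$, and by (3),
$$|f_j^{(m)}|\le C_m'4^{-jm}.\tag{9}$$
In the analytic case, $C_m'\le C^{m+1}m!^2$.

Fix $s'\in(d/2,s)$. Sobolev embedding gives
$$\sup_x\sum_i(1+\lambda_i)^{-s'}e_i(x)^2\le C.\tag{10}$$
Let $K_j$ be the kernel of $f_j(-\Delta)$. By (10), $|K-\sum_{j\le j_*}K_j|\le C4^{-j_*(s-s')}\le e^{-L}$ for some $j_*=O(L)$. It remains to approximate each $K_j$ with $j\le j_*$ to accuracy $O(e^{-2L})$.

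**Step 2: Galerkin approximation.** Fix $j\le j_*$ and put $h=2^{-j}$. Divide each patch into cells of side $h$. Let $V$ be the space of continuous functions that are tensor polynomials of degree $p\ge2$ on each cell. Let $\mathcal J$ denote interpolation at the tensor Chebyshev–Lobatto nodes, which maps into $V$. We write $\mathcal E$ for any quantity bounded by $(pe^L)^C$, with $C$ independent of $p$, $j$ and $L$.

By (10), the number of eigenvalues $\lambda_i\le4^{j+1}$ and the sup norms of their eigenfunctions are at most $\mathcal E$. Rescale a cell to unit size. Since $h^2\lambda_i\le4$, these eigenfunctions solve uniformly elliptic equations on a fixed neighbourhood of the cell, with uniformly smooth or uniformly analytic coefficients.

Interior regularity bounds their rescaled derivatives by $C_\alpha\|e_i\|_\infty$. In the analytic case, $C_\alpha\le C^{|\alpha|+1}|\alpha|!$ [26]. Hence
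$$\|e_i-\mathcal Je_i\|_{W^{1,\infty}}\le\mathcal E\delta_p\qquad(\lambda_i\le4^{j+1}).\tag{11}$$
Here $\delta_p=O(e^{-cp})$ in the analytic case, and $\delta_p=O(p^{-m})$ for every $m$ in the smooth case.

Let $\Delta_V$ be the Galerkin Laplacian and let $P_V$ be the $L^2$ projection onto $V$. Put $R=(1-\Delta)^{-1}$ and $R_V=(1-\Delta_V)^{-1}P_V$. The variational characterization of these operators gives $0\preceq R_V\preceq R$. Let $E$ be the spectral projection of $-\Delta$ onto $[0,4^{j+1}]$, and let $E^\perp=I-E$. Céa's lemma and (11) give $\|(R-R_V)E\|_F\le\mathcal E\delta_p$.

Put $R'=RE+E^\perp R_VE^\perp$. Then
$$R_V-R'=(R_V-R)E+E(R_V-R)E^\perp,$$
so $\|R_V-R'\|_F\le\mathcal E\delta_p$.

Let $g(t)=f_j(1/t-1)$, with $g(0)=0$. This function has Lipschitz constant at most $\mathcal E$ on $[0,1]$. It vanishes on $[0,(1+4^{j+1})^{-1}]$, which contains the spectrum of $E^\perp R_VE^\perp$. Thus $g(R')=f_j(-\Delta)$, while $g(R_V)=f_j(-\Delta_V)P_V$. By (4), the kernel $K_j^V$ of the latter operator satisfies
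$$\|K_j-K_j^V\|_{L^2(M\times M)}\le\mathcal E\delta_p.$$

By (11), $K_j$ is uniformly within $\mathcal E\delta_p$ of its interpolant in $V\otimes V$. On $V\otimes V$, the sup norm is at most $C(p^2/h)^d$ times the $L^2$ norm. Hence $\sup|K_j-K_j^V|\le\mathcal E\delta_p$.

Choose a moderate $p\le Ce^L$ that makes this at most $e^{-2L}$. From now on, $\mathcal E=e^{O(L)}$.

**Step 3: polynomial approximation.** Let $\psi(x)$ be the vector of nodal basis functions. Let $\mathsf M$ and $\mathsf S$ be the mass and stiffness matrices. Then
$$K_j^V(x,y)=\psi(x)^T\mathsf M^{-1/2}f_j(\mathsf T)\mathsf M^{-1/2}\psi(y),\qquad\mathsf T=\mathsf M^{-1/2}\mathsf S\,\mathsf M^{-1/2}.$$
The polynomial inverse inequalities and the bound on the Lebesgue constant give $b=p^C$ such that
$$\operatorname{spec}(h^{-d}\mathsf M)\subset[2/b,\,b/2],\qquad\operatorname{spec}\mathsf T\subset[0,\,b4^j/2].$$
Put $\eta=e^{-C'L}$ with $C'$ large. We make three approximations.

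- Compute the entries of $\mathsf M$ and $\mathsf S$ to accuracy $\eta$ by tensor Clenshaw–Curtis quadrature, obtaining $\mathsf M'$ and $\mathsf S'$. The integrands are polynomials of degree at most $2p$ in each variable times fixed smooth or analytic coefficients. A moderate number of nodes therefore suffices. The weights are positive, so $\mathsf S'\succeq0$.
- Truncate the binomial series for $x^{-1/2}$ about $x=bh^d$. This gives a polynomial $\mathsf W$ in $\mathsf M'$ of degree $O(b^2L)$ with $\|\mathsf W-\mathsf M'^{-1/2}\|\le\eta$.
- Let $\mathcal P$ be the Chebyshev interpolant of $f_j$ on $[0,b4^j]$, of degree $n_0$. By (9) and [27, Theorem 7.2], its error is at most $4C'_{m+1}b^{m+1}(n_0-m)^{-m}$ for $1\le m<n_0$. A moderate $n_0$ makes this at most $\eta$. In the analytic case take $m=O(L)$ and $n_0=O(bm^2)$. In the smooth case take $m$ large and fixed.

For $C'$ large, the spectrum of $\mathsf W\mathsf S'\mathsf W$ lies in $[0,b4^j]$. Define
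$$v_j(y)=\mathsf W\,\mathcal P(\mathsf W\mathsf S'\mathsf W)\,\mathsf W\psi(y),\qquad K_j'(x,y)=\psi(x)^Tv_j(y).$$
Apply (4) to $x^{-1/2}$ and to $f_j$. All dimensions, norms and Lipschitz constants involved are at most $\mathcal E$. So $\sup|K_j^V-K_j'|\le\mathcal E\eta\le e^{-2L}$ for $C'$ large. The symmetric kernel $K_L=\sum_{j\le j_*}K_j'$ has the required accuracy.

**Step 4: locality and rank.** The vector $\psi(y)$ is supported on the nodes of one cell. Each multiplication by $\mathsf M'$ or $\mathsf S'$ enlarges the support by one layer of cells, and $v_j(y)$ needs a moderate number of such multiplications. Only a moderate number of cells are ever involved. Generating their matrix entries on demand, we compute $v_j(y)$ in moderate time. For the same reason, there is a moderate $\rho\ge1$ such that
$$K_j'(x,y)=0\qquad\text{if }|x-y|>\rho2^{-j}.$$

Consider a block $(Q,Q')$, with lengths measured in the original coordinates. Its two cubes are at distance at least $\operatorname{side}Q$. So only bands with $2^j\operatorname{side}Q\le\rho$ contribute.

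For such $j$, a volume comparison shows that at most $C\rho^d$ cells meet $Q$. The formula $K_j'(x,y)=\psi(x)^Tv_j(y)$ is then an explicit factorization on the block of rank at most $C(\rho p)^d$. Summing over $j$ gives $k=O(L(\rho p)^d)$, which is moderate. Each point lies in $O(J)$ blocks, which gives the assembly cost. ∎

*Proof of Theorem 2.* By Lemma 10 and $\operatorname{sp}(X)\le C/q$, the matrix $A$ is $\tau$-comparable and we can take $\Lambda=O(\log U)$. Proposition 11 with $L=C\Lambda$ supplies $\tilde A$, after adding $D$, with $k$ moderate in $\Lambda$.

With $L=C\Lambda+m$, it also supplies the entries needed in Proposition 9. Their cost is $c_m\le C(\Lambda+m)^C$ in the analytic case and $c_m\le C_\delta e^{\delta(\Lambda+m)}$ in the smooth case. Taking $\delta<\log2$, the sum $\sum_m2^{-m}c_m$ is moderate in $\Lambda$. Proposition 9 now gives a total cost of $N$ times a moderate quantity, as claimed. ∎
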